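\documentclass[leqno,10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\di}{\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}

\title{On the Bernstein and Dirichlet problems for Willmore graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an entire Willmore graph in $\RR^3$ is a plane if its gradient is bounded or, more generally, grows like $o(|x|^{1/2})$. No assumption is made on its curvature or energy. We also prove rigidity and half-space theorems for complete Willmore surfaces with Gauss image in an open hemisphere. Finally, we show that on every bounded planar domain the only Willmore graph with zero Dirichlet data is the flat one.
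\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\psi : M^2 \to \RR^3$ be an immersed surface with unit normal $\nu$. We denote by
$$
A = \di\nu, \qquad H = \trace A, \qquad K = \det A, \qquad \Phi = A - \frac H2 \, \mathrm{Id}
$$
its shape operator, its (unnormalized) mean curvature, its Gauss curvature and its umbilicity tensor. The subject of this paper is the Euler--Lagrange equation of the energy $\int H^2$.

\begin{definition}
The immersion $\psi$ is a Willmore surface if
\begin{equation}\label{willmore}
LH = 0, \qquad \text{where} \quad L = \Delta + |\Phi|^2 .
\end{equation}
A Willmore graph is a Willmore surface of the form $\psi(x) = (x,u(x))$, with $u$ smooth on an open set $\Omega \subseteq \RR^2$. It is called entire if $\Omega = \RR^2$.
\end{definition}

Minimal surfaces solve \eqref{willmore}, and by Bernstein's theorem entire minimal graphs are planes. The Bernstein problem for the Willmore equation asks to what extent this rigidity survives. For graphs, \eqref{willmore} is a quasilinear equation of fourth order, so neither the comparison principle nor the De Giorgi--Nash--Moser theory applies to $u$ or to its derivatives.

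Chen and Lamm \cite{CL} proved that an entire Willmore graph with $\int |A|^2 < \infty$ is a plane. Luo and Sun \cite{LS} weakened the assumption to $\int H^2 < \infty$, and Chen and Li \cite{CLi} treated radial solutions. A bound on the slope gives no evident control of these integrals. To our knowledge, even the counterpart of Moser's theorem \cite{Mo} has remained open: \emph{is an entire Willmore graph with bounded gradient a plane?} Our main result answers this question affirmatively.

The strategy comes from the work of Colombo, Mari and Rigoli \cite{CMR} on mean curvature flow solitons. They pair the equation for the normal component of a Killing field with a second equation of the same type. Rigidity then follows from stability, or from a Liouville theorem for the quotient of two solutions (for the latter device, see also \cite{BCN,PRS}). In our setting the Killing field is $e_3$, and we consider the height and angle functions
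$$
t = \langle \psi, e_3 \rangle, \qquad \Theta = \langle \nu, e_3\rangle .
$$
Although $\Theta$ is not in the kernel of $L$ in general, the function $y = Ht - 2\Theta$ is. The difficulty is that both $H$ and $y$ may change sign, so there is no positive solution to divide by. What replaces it is the fact that, if $\Theta>0$, then $y$ has a sign \emph{on the nodal set of $H$}.

\bigskip

\noindent \textbf{Notation and agreements.} Surfaces are smooth, connected, oriented and without boundary. We write $B_R \subset M$ for the geodesic ball of radius $R$ about a fixed point $o$, and $D_R \subset \RR^2$ for the disk of radius $R$ about the origin. The operators $\nabla$, $\diver$, $\Delta$ are those of $M$, while $D$ is the Euclidean derivative. Integrals with no measure displayed are taken with respect to the area of $M$. Graphs carry the upward normal, so that $\Theta = (1+|Du|^2)^{-1/2}$ and $\int_M f\Theta = \int_\Omega f \, \di x$. The letters $C, C_0, C_1$ denote absolute constants.

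\bigskip

The following classical surface should be kept in mind throughout.

\begin{example}\label{ex_elastica}
Let $\gamma$ be a unit speed curve in the $(x_1,x_3)$-plane, with positively oriented frame $(T,n)$ and $n' = kT$. The cylinder over $\gamma$ is a Willmore surface if and only if $k'' + k^3/2 = 0$. Take a nonzero solution $k$, which is periodic and has simple zeros. The vector $F = \frac{k^2}{2}T - k'n$ is constant, and we rotate $\gamma$ so that $F = |F|e_1$. Then
$$
\Theta = \gamma_1' = \frac{k^2}{2|F|} \ge 0, \qquad \gamma_3' = \frac{k'}{|F|}.
$$
Thus the cylinder is a complete, non-flat Willmore surface with bounded curvature, and it is the graph of a bounded \emph{continuous} function on $\RR^2$. Its tangent plane is vertical exactly on the nodal set of $H$.
\end{example}

After the preliminaries of Section \ref{sec_angle}, the paper has three parts. The first contains our main theorem.

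\begin{introtheorem}\label{teo_bernstein}
Let $u \in C^\infty(\RR^2)$ define an entire Willmore graph, and suppose that
\begin{equation}\label{slope}
\liminf_{R \to \infty} \frac{1}{\sqrt R} \, \sup_{D_R} |Du| = 0 .
\end{equation}
Then $u$ is affine. In particular, every entire Willmore graph with bounded gradient is a plane.
\end{introtheorem}

The growth rate in \eqref{slope} is the one considered by Caffarelli, Nirenberg and Spruck \cite{CNS} for minimal graphs of any dimension. The proof rests on a scale invariant a priori estimate, Theorem \ref{teo_estimate} below. As a consequence of Theorem \ref{teo_bernstein} we obtain an interior curvature estimate. In contrast with the estimates of Kuwert and Sch\"atzle \cite{KS} and Rivi\`ere \cite{Ri}, which hold for general immersions, it does not require small energy.

\begin{introcorollary}\label{cor_curvature}
For every $\Lambda>0$ there is a constant $c(\Lambda)$ such that each Willmore graph over $D_R$ with $|Du| \le \Lambda$ satisfies $|A|(0) \le c(\Lambda)/R$.
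\end{introcorollary}

In the second part we allow the slope to be arbitrary, and the surface need not be a global graph.

\begin{introtheorem}\label{teo_hemisphere}
Let $\psi : M \to \RR^3$ be a complete Willmore surface with $\Theta>0$, and set
$$
h(R) = \sup_{B_R}\big(t - t(o)\big), \qquad E(R) = \int_{B_R} H^2 .
$$
If
\begin{equation}\label{growth}
\liminf_{R \to \infty} \ \big(1+h(R)\big)\left( \int_0^R \frac{r \, \di r}{1+E(r)} \right)^{-1} = 0,
\end{equation}
then $\psi(M)$ is a plane.
\end{introtheorem}

\begin{introcorollary}\label{cor_hemisphere}
A complete Willmore surface with $\Theta>0$ is a plane in each of the following cases:
\begin{itemize}
\item[(i)] $\liminf_{R \to \infty} E(R)/R = 0$;
\item[(ii)] it lies on one side of a horizontal plane, and $E(R) = O(R^2)$;
\item[(iii)] it is the entire graph of a bounded function, and $H$ is bounded.
\end{itemize}
\end{introcorollary}

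\begin{remark}
Item (i) contains the Bernstein theorems of \cite{CL,LS}, where $E$ is bounded. By Example \ref{ex_elastica}, the assumption $\Theta>0$ cannot be weakened to $\Theta \ge 0$ in Theorem \ref{teo_hemisphere} or in (ii).
\end{remark}

\begin{remark}
We do not settle the Bernstein problem in the absence of any growth condition. Our results show that a non-flat entire Willmore graph, if one exists, satisfies both $\sup_{D_R}|Du| \ge c\sqrt R$ and $E(R) \ge cR$, for some $c>0$ and all large $R$.
\end{remark}

The last part concerns uniqueness for the homogeneous Dirichlet problem. Palmer \cite{Pa} proved uniqueness for disk-type surfaces bounded by a circle. Dall'Acqua \cite{DA} proved it, by a Pohozaev identity, when the boundary curve bounds a strictly star-shaped domain. Those results cover parametric surfaces as well. For graphs, we show that no condition on the shape, the topology or the regularity of the domain is needed.

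\begin{introtheorem}\label{teo_dirichlet}
Let $\Omega \subset \RR^2$ be a bounded, connected open set. Let $u \in C^\infty(\Omega)$ have bounded second derivatives and define a Willmore graph. If $u$ and $Du$ tend to zero at $\partial \Omega$, then $u \equiv 0$.
\end{introtheorem}

Some of our ingredients are well known. Up to constant factors, $H$ and $y$ are components of the conformal Gauss map, and $Ly=0$ is a consequence of its harmonicity \cite{Br}. The divergence form \eqref{conservation} of the equation appears in \cite{DD} for graphs and in \cite{Ri} in general. The idea of combining the sign of $\Theta$ with the vanishing of $H$ along a curve is due to Bergner and Jakob \cite{BJ}, who proved that a compact Willmore graph with $H=0$ on its boundary is minimal. What we add is a localization of this mechanism, and its coupling with a stability inequality whose error term lives on the nodal set of $H$.

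\section{The angle function}\label{sec_angle}

In this section $\psi : M \to \RR^3$ is a Willmore surface. The Gauss--Weingarten and Codazzi equations give
\begin{equation}\label{basic}
\begin{gathered}
|\nabla t|^2 = 1-\Theta^2, \qquad \Hess t = -\Theta A, \qquad \nabla \Theta = A\nabla t, \\
\Delta \Theta = \langle \nabla H, \nabla t\rangle - |A|^2\Theta .
\end{gathered}
\end{equation}
We shall also use the algebraic identities
\begin{equation}\label{algebra}
|\Phi|^2 = |A|^2 - \frac{H^2}{2} = \frac{H^2}{2} - 2K, \qquad |A|^2 = 2|\Phi|^2 + 2K .
\end{equation}

\begin{proposition}\label{prop_y}
The function $y = Ht-2\Theta$ satisfies $Ly=0$. On the set $\{H \ne 0\}$, the quotient $w = y/H = t - 2\Theta/H$ solves
\begin{equation}\label{conservation}
\diver\big( H^2 \nabla w\big) = 0 .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{willmore} and \eqref{basic},
\begin{align*}
\Delta y & = -|\Phi|^2 Ht + 2\langle \nabla H,\nabla t\rangle - H^2\Theta - 2\langle \nabla H, \nabla t\rangle + 2|A|^2\Theta \\
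& = -|\Phi|^2 (Ht - 2\Theta).
\end{align*}
Hence $H\nabla y - y\nabla H$ is divergence free, and this field equals $H^2\nabla w$ where $H \ne 0$.
\end{proof}

To deal with the case where $H$ has a sign, we recall a result of Fischer-Colbrie and Schoen.

\begin{theorem}[\cite{FCS}, Thm. 1 and Cor. 3]\label{teo_FCS}
Consider a complete conformal metric on the unit disk, with Gauss curvature $K$, and let $a \ge 1$. Then there is no smooth positive function $f$ with $\Delta f - aKf \le 0$.
\end{theorem}

In \cite{FCS} this is stated for solutions of $\Delta f - aKf = 0$. A positive supersolution makes $-\Delta + aK$ non-negative, which by \cite[Thm. 1]{FCS} produces a positive solution.

\begin{lemma}\label{lem_sign}
If $M$ is complete, $\Theta>0$ and $H$ does not change sign, then $\psi(M)$ is a plane.
\end{lemma}

\begin{proof}
Since $\Theta>0$, the projection of $M$ to $\RR^2$ is a local diffeomorphism, so $M$ is not compact. The function $|H|$ is smooth and superharmonic, hence it is either positive or identically zero. Set $f = |H|$ in the first case, and $f = \Theta = -y/2$ in the second. In both cases $f>0$ and $Lf=0$, so by \eqref{algebra}
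$$
\Delta f - 2Kf = -\frac{H^2}{2}f \le 0 .
$$
By Theorem \ref{teo_FCS}, the universal covering of $M$ is conformal to the complex plane. The positive superharmonic function $f$ is therefore constant, and $Lf=0$ gives $\Phi \equiv 0$. A complete, non-compact, totally umbilical surface is a plane.
\end{proof}

We now introduce a measure that records the changes of sign of $H$. For $\ep>0$, the function $f_\ep = \sqrt{H^2+\ep^2}$ satisfies
$$
\Delta f_\ep = -|\Phi|^2\frac{H^2}{f_\ep} + \ep^2\frac{|\nabla H|^2}{f_\ep^3} \ge -|\Phi|^2|H| .
$$
Letting $\ep \to 0$, we see that the distribution
$$
\mu = L|H|
$$
is non-negative, hence a Radon measure. By \eqref{willmore}, $\mu$ is supported in $\{H=0\}$. Approximating test functions uniformly and in $W^{1,2}$, we have
\begin{equation}\label{def_mu}
\int_M \varphi \, \di\mu = \int_M \Big( |\Phi|^2|H|\varphi - \langle \nabla |H|, \nabla \varphi\rangle \Big) \qquad \text{for all } \varphi \in \Lip_c(M).
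\end{equation}

The next identity is the key point of the paper: the integral of $\Theta$ against $\mu$ only involves derivatives of the cut-off function.

\begin{proposition}\label{prop_flux}
For every $\eta \in C^\infty_c(M)$,
\begin{equation}\label{flux}
2\int_M \Theta\eta \, \di\mu = - \int_M \Big( H|H|\langle \nabla t,\nabla \eta\rangle + 4\Theta \langle \nabla |H|,\nabla \eta\rangle + 2\Theta|H|\Delta \eta \Big).
\end{equation}
\end{proposition}

\begin{proof}
On the support of $\mu$ we have $-y = 2\Theta$. Thus \eqref{def_mu} with $\varphi = -y\eta$ reads
$$
2\int_M \Theta \eta \, \di\mu = \int_M \Big( \langle \nabla |H|,\nabla (y\eta)\rangle - |\Phi|^2|H|y\eta \Big).
$$
Testing $Ly=0$ with $|H|\eta$ gives $\int_M |\Phi|^2|H|y\eta = \int_M \langle \nabla y, \nabla (|H|\eta)\rangle$. Since $H\nabla|H| = |H|\nabla H$ almost everywhere, we deduce
\begin{align*}
2\int_M \Theta\eta \, \di\mu & = \int_M \big\langle y\nabla |H| - |H|\nabla y, \nabla \eta \big\rangle \\
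& = -\int_M \big\langle H|H|\nabla t + 2\Theta\nabla|H| - 2|H|\nabla \Theta, \nabla \eta \big\rangle .
\end{align*}
To conclude, integrate the last term by parts:
$$
\int_M |H|\langle \nabla \Theta,\nabla \eta\rangle = -\int_M \Theta\Big( \langle \nabla|H|,\nabla\eta\rangle + |H|\Delta\eta \Big).
$$
\end{proof}

\section{Stability and entire graphs}

If $H$ never vanished, the operator $L$ would be stable. The aim of this section is to quantify the failure of stability in terms of $\mu$, and then to control $\mu$ by Proposition \ref{prop_flux}.

We begin with a bound for $A$ in terms of $\Phi$. It relies on the exactness of the area form on a hemisphere, a classical tool that is also used in \cite{CL,LS}.

\begin{lemma}\label{lem_gauss}
If $\Theta \ge 0$, then for every $\varphi \in \Lip_c(M)$
$$
\int_M |A|^2\varphi^2 \le 4\int_M |\Phi|^2\varphi^2 + 16\int_M |\nabla \varphi|^2 .
$$
\end{lemma}

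\begin{proof}
The tensor $P = H \,\mathrm{Id} - A$ is divergence free by the Codazzi equation. It satisfies $PA = K\,\mathrm{Id}$ and $|P| = |A|$. By \eqref{basic},
$$
\diver\left( \frac{P\nabla t}{1+\Theta}\right) = -\frac{2K\Theta}{1+\Theta} - \frac{K(1-\Theta^2)}{(1+\Theta)^2} = -K .
$$
Therefore $\int_M K\varphi^2 \le 2\int_M |A||\varphi||\nabla \varphi|$. From \eqref{algebra} and Young's inequality,
$$
\int_M |A|^2\varphi^2 \le 2\int_M |\Phi|^2\varphi^2 + \frac 12\int_M |A|^2\varphi^2 + 8\int_M |\nabla \varphi|^2,
$$
and the claim follows.
\end{proof}

\begin{proposition}\label{prop_stab}
Let $\psi : M \to \RR^3$ be a Willmore surface with $\Theta \ge 0$. For every $\tau>0$ and $\eta \in \Lip_c(M)$,
\begin{equation}\label{stab}
\int_M \big( H^2 + |\nabla H| \big)\Theta\eta^2 \le 3\tau^2\int_M \Theta\eta^2 + \frac{C}{\tau}\int_M \eta^2 \,\di\mu + C\int_M |\nabla \eta|^2 .
\end{equation}
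\end{proposition}

\begin{proof}
Set
$$
\chi = \frac{|H|}{\tau+|H|}, \qquad q = \frac{|\nabla H|}{\tau+|H|}, \qquad S = \frac 1\tau \int_M \eta^2\,\di\mu + 2\int_M |\nabla \eta|^2 .
$$
We use \eqref{def_mu} with $\varphi = \eta^2/(\tau+|H|)$. Since $H=0$ on the support of $\mu$, and $|\nabla |H|| = |\nabla H|$ almost everywhere,
\begin{align*}
\frac 1\tau\int_M \eta^2\,\di\mu & \ge \int_M \Big( |\Phi|^2\chi\eta^2 + q^2\eta^2 - 2q|\eta||\nabla\eta| \Big) \\
& \ge \int_M \Big( |\Phi|^2\chi\eta^2 + \frac 12 q^2\eta^2 - 2|\nabla \eta|^2\Big).
\end{align*}
In other words,
\begin{equation}\label{logtrick}
\int_M |\Phi|^2\chi\eta^2 + \frac 12\int_M q^2\eta^2 \le S .
\end{equation}
Note that $\chi^2 \le \chi \le 1$ and $|\nabla \chi| \le q$. Lemma \ref{lem_gauss} with $\varphi = \chi\eta$ and \eqref{logtrick} then give
\begin{equation}\label{highcurv}
\int_M |A|^2\chi^2\eta^2 \le 4\int_M |\Phi|^2\chi\eta^2 + 32\int_M \big( q^2\eta^2 + |\nabla\eta|^2\big) \le 84\,S .
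\end{equation}

Where $|H| \ge \tau$ we have $\chi \ge 1/2$. As $H^2 \le 2|A|^2$, it follows that $H^2 \le \tau^2 + 8\chi^2|A|^2$ on all of $M$. Moreover,
$$
|\nabla H| = q\,(\tau+|H|) \le \frac{q^2}{2} + \tau^2 + H^2 .
$$
Consequently
$$
H^2 + |\nabla H| \le 3\tau^2 + 16\chi^2|A|^2 + \frac{q^2}{2}.
$$
We multiply by $\Theta\eta^2$ and integrate. Using $\Theta \le 1$ in the last two terms, \eqref{stab} follows from \eqref{logtrick} and \eqref{highcurv}.
\end{proof}

We are ready to prove the a priori estimate. For a graph, $M_r$ denotes the portion of $M$ lying over $D_r$.

\begin{theorem}\label{teo_estimate}
Let $u$ define a Willmore graph over a neighbourhood of $\overline D_R$, and let $\Lambda = \sup_{D_R}\sqrt{1+|Du|^2}$. Then
\begin{equation}\label{estimate}
\int_{D_{R/2}} \big( H^2 + |\nabla H|\big)\,\di x \le C\Lambda^2, \qquad \int_{M_{R/4}}\Theta\,\di\mu \le \frac{C\Lambda^2}{R}.
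\end{equation}
\end{theorem}

\begin{proof}
For $0<r \le R$ set
$$
Y(r) = \int_{D_r}\big( H^2+|\nabla H|\big)\,\di x = \int_{M_r}\big( H^2+|\nabla H|\big)\Theta .
$$
This function is finite and non-decreasing. We divide the argument into three steps.

\medskip

\noindent \textbf{Step 1:} if $0<r<s\le R$ and $\delta = s-r$, then
\begin{equation}\label{step1}
\int_{M_r}\Theta\,\di\mu \le \frac{C}{\delta}\left( Y(s) + \frac{R^2}{\delta^2}\right).
\end{equation}

\noindent \emph{Proof of Step 1.} Choose $\eta \in C^\infty_c(D_s)$ with
$$
0 \le \eta \le 1, \qquad \eta = 1 \ \text{ on } D_r, \qquad |D\eta| \le \frac C\delta, \qquad |D^2\eta| \le \frac{C}{\delta^2}.
$$
We regard $\eta$ as a function on $\RR^3$ independent of $x_3$, and restrict it to $M$. Since $D\eta$ is horizontal,
$$
\langle \nabla t,\nabla\eta\rangle = -\Theta\langle D\eta,\nu\rangle, \qquad \Delta \eta = \trace_M D^2\eta - H\langle D\eta,\nu\rangle ,
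$$
where $\trace_M$ is the trace on the tangent plane. Thus every term on the right-hand side of \eqref{flux} contains a factor $\Theta$:
$$
2\int_M \Theta\eta\,\di\mu = \int_M \Big( 3H|H|\langle D\eta,\nu\rangle - 4\langle \nabla|H|,\nabla\eta\rangle - 2|H|\trace_M D^2\eta\Big)\Theta .
$$
It follows that
$$
\int_{M_r}\Theta\,\di\mu \le \frac C\delta\int_{D_s}\left( H^2 + |\nabla H| + \frac{|H|}{\delta}\right)\di x ,
$$
and $|H|/\delta \le H^2+\delta^{-2}$ gives \eqref{step1}.

\medskip

\noindent \textbf{Step 2:} if $0<r<s\le R$ and $\delta = s-r$, then
\begin{equation}\label{step2}
Y(r) \le \frac 18 Y(s) + C_1\frac{\Lambda^2R^2}{\delta^2}.
\end{equation}

\noindent \emph{Proof of Step 2.} Let $\rho = (r+s)/2$, and choose $\eta \in C^\infty_c(D_\rho)$ with $0\le \eta\le 1$, $\eta = 1$ on $D_r$ and $|D\eta| \le C/\delta$. On $M_R$ we have $\Lambda\Theta \ge 1$. Hence
$$
\int_M \Theta\eta^2 \le \pi R^2, \qquad \int_M |\nabla\eta|^2 \le \Lambda\int_{D_R}|D\eta|^2\,\di x \le \frac{C\Lambda R^2}{\delta^2}.
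$$
For the same reason, Step 1 applied to the radii $\rho<s$ gives
$$
\int_M \eta^2\,\di\mu \le \Lambda\int_{M_\rho}\Theta\,\di\mu \le \frac{C\Lambda}{\delta}\left( Y(s)+\frac{R^2}{\delta^2}\right).
$$
Inserting these bounds into \eqref{stab}, for every $\tau>0$ we get
$$
Y(r) \le C_0\left[ \tau^2R^2 + \frac{\Lambda}{\tau\delta}\left( Y(s)+\frac{R^2}{\delta^2}\right) + \frac{\Lambda R^2}{\delta^2}\right].
$$
As $\Lambda \ge 1$, the choice $\tau = 8C_0\Lambda/\delta$ yields \eqref{step2}.

\medskip

\noindent \textbf{Step 3:} the inequalities in \eqref{estimate} hold.

\smallskip

\noindent \emph{Proof of Step 3.} Let $r_j = R(1-2^{-j-1})$, so that $r_0 = R/2$ and $r_{j+1}-r_j = 2^{-j-2}R$. Iterating \eqref{step2}, for every $k \ge 1$ we obtain
$$
Y(R/2) \le 8^{-k}\,Y(R) + C_1\Lambda^2\sum_{j=0}^{k-1}8^{-j}4^{j+2} \le 8^{-k}\,Y(R) + 32\,C_1\Lambda^2 .
$$
Letting $k \to \infty$ proves the first inequality. The second follows from the first and from \eqref{step1} with $r = R/4$ and $s = R/2$.
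\end{proof}

\begin{proof}[Proof of Theorem \ref{teo_bernstein}]
By \eqref{slope}, the right-hand side of the second inequality in \eqref{estimate} tends to zero along a sequence $R_j \to \infty$. Hence $\int_M \Theta\,\di\mu = 0$, and $\mu = 0$ because $\Theta>0$. Thus $|H|$ is a non-negative weak solution of $L|H| = 0$, and in particular it is smooth and superharmonic. By the strong maximum principle, $H$ vanishes either everywhere or nowhere. An entire graph is complete, so Lemma \ref{lem_sign} shows that it is a plane.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_curvature}]
We use the standard blow-up argument. If the statement fails for some $\Lambda$, after scaling we find Willmore graphs $u_j$ over $D_2$ with $|Du_j| \le \Lambda$ and $|A_j|(0) \to \infty$. Let $x_j$ maximize $(1-|x|)|A_j|(x)$ on $\overline D_1$, and set
$$
\lambda_j = |A_j|(x_j), \qquad R_j = \frac{\lambda_j(1-|x_j|)}{2}, \qquad v_j(x) = \lambda_j\Big( u_j\big(x_j + x/\lambda_j\big) - u_j(x_j)\Big).
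$$
Then $R_j \to \infty$, and $v_j$ defines a Willmore graph over $D_{R_j}$ with
$$
v_j(0)=0, \qquad |Dv_j| \le \Lambda, \qquad |A| \le 2, \qquad |A|(0)=1.
$$

In particular $D^2v_j$ is uniformly bounded, so the induced metrics are uniformly elliptic and uniformly Lipschitz in the coordinates $x$. Fix $\alpha \in (0,1)$. Interior estimates \cite[Ch. 6 and 8]{GT} for the equation $\Delta H = -|\Phi|^2H$ give local $C^{1,\alpha}$ bounds for the mean curvatures. Schauder estimates for the prescribed mean curvature equation then give local $C^{2,\alpha}$ bounds for $v_j$. Using the two equations alternately, we obtain local bounds for all derivatives.

A subsequence therefore converges smoothly on compact sets to an entire Willmore graph with bounded gradient and $|A|(0)=1$. This contradicts Theorem \ref{teo_bernstein}.
\end{proof}

\section{Gauss image in a hemisphere}

In this section we prove a Liouville theorem for the quotient $w$ of Proposition \ref{prop_y}. On $\{H>0\}$, the function $w$ is bounded above by the height and tends to $-\infty$ at the nodal set. For this reason its truncations are admissible test functions.

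\begin{proof}[Proof of Theorem \ref{teo_hemisphere}]
After a vertical translation we may assume $t(o)=0$. Let $M_+ = \{H>0\}$. We claim that $w$ is locally constant on $M_+$.

Fix $c \in \RR$ and an integer $m \ge 0$. For $R \ge 2^{m+1}$ set $\ell = h(R)+|c|+2$, so that
$$
w-c < t-c < \ell \qquad \text{on } \, M_+\cap \overline B_R .
$$
Define a Lipschitz function $g$ on $(-\infty,\ell]$ by
$$
g(s) = \begin{cases} 0 & \text{if } \, s \le 0, \\ \ell s/(2\ell-1) & \text{if } \, 0 \le s \le 1, \\ \ell/(2\ell-s) & \text{if } \, 1 \le s \le \ell . \end{cases}
$$
A direct check gives
\begin{equation}\label{prop_g}
g' \ge \frac 12 \quad \text{on } (0,1), \qquad g^2 \le \ell g' \quad \text{almost everywhere}.
\end{equation}

Let $\eta$ be a Lipschitz function supported in $\overline B_R$. At the points of $M_+\cap\overline B_R$ where $w \ge c$ we have $H \ge 2\Theta/\ell$, and $\Theta$ has a positive minimum on $\overline B_R$. Hence $g(w-c)\eta^2$ has compact support in $M_+$, and we can use it to test \eqref{conservation}. By \eqref{prop_g} and the Cauchy--Schwarz inequality,
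\begin{align*}
\int_{M_+} g'H^2|\nabla w|^2\eta^2 & = -2\int_{M_+} gH^2\eta\langle \nabla w,\nabla \eta\rangle \\
& \le 2\left( \int_{M_+}g'H^2|\nabla w|^2\eta^2\right)^{1/2}\left( \ell\int_M H^2|\nabla\eta|^2\right)^{1/2},
\end{align*}
where $g$ and $g'$ are evaluated at $w-c$. Therefore
\begin{equation}\label{caccioppoli}
\int_{M_+\cap\{c<w<c+1\}} H^2|\nabla w|^2\eta^2 \le 8\ell\int_M H^2|\nabla\eta|^2 .
\end{equation}

We now choose $\eta$. Let $k$ be the integer with $2^k \le R<2^{k+1}$, and set
$$
b_j = \frac{4^j}{1+E(2^{j+1})}, \qquad b = \sum_{j=m}^{k-1}b_j .
$$
Let $\eta$ be the continuous, piecewise linear function of $\dist(o,\cdot)$ that equals $1$ on $[0,2^m]$, decreases by $b_j/b$ on $[2^j,2^{j+1}]$ for $m \le j \le k-1$, and vanishes on $[2^k,\infty)$. Then
$$
\int_M H^2|\nabla\eta|^2 \le \sum_{j=m}^{k-1}\frac{b_j^2}{b^2}\,\frac{E(2^{j+1})}{4^j} \le \frac 1b .
$$
On the other hand, since $E$ is non-decreasing,
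$$
6b \ge \sum_{j=m}^{k-1}\int_{2^{j+1}}^{2^{j+2}}\frac{r\,\di r}{1+E(r)} \ge \int_{2^{m+1}}^R\frac{r\,\di r}{1+E(r)} .
$$
From \eqref{caccioppoli} we conclude that
$$
\int_{M_+\cap B_{2^m}\cap\{c<w<c+1\}}H^2|\nabla w|^2 \le 48\big( h(R)+|c|+2\big)\left( \int_{2^{m+1}}^R\frac{r\,\di r}{1+E(r)}\right)^{-1}.
$$
Assumption \eqref{growth} forces the last integral to diverge as $R \to \infty$, so its lower endpoint is immaterial. Thus the right-hand side tends to zero along a sequence of radii. As $c$ and $m$ are arbitrary, $\nabla w = 0$ on $M_+$, which proves the claim.

Suppose that $M_+$ is neither empty nor the whole of $M$. Then a component $U$ of $M_+$ has a boundary point $p$, and $H(p)=0$. On $U$ the function $w$ equals a constant $w_0$, that is, $2\Theta = H(t-w_0)$. By continuity $\Theta(p)=0$, a contradiction. Hence $H$ does not change sign, and Lemma \ref{lem_sign} applies.
\end{proof}

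\begin{proof}[Proof of Corollary \ref{cor_hemisphere}]
We always have $h(R) \le R$ and
$$
\int_0^R\frac{r\,\di r}{1+E(r)} \ge \frac{R^2}{2(1+E(R))},
$$
so (i) implies \eqref{growth}.

In case (ii), reflecting in a horizontal plane and reversing the normal if necessary, we may assume that $t$ is bounded above; this operation preserves $\Theta$. Then $h$ is bounded and the integral in \eqref{growth} diverges.

In case (iii), $-H$ is the Euclidean divergence of $\Theta Du$. Integrating by parts,
\begin{align*}
\mathrm{area}(M_R) & = \int_{D_R}\Theta\,\di x + \int_{D_R}\langle \Theta Du,Du\rangle\,\di x \\
& \le \pi R^2 + \big( 2\pi R + \pi R^2\sup|H|\big)\sup|u| .
\end{align*}
Taking $o$ over the origin we have $B_R \subseteq M_R$, so $E(R) = O(R^2)$ and (ii) applies.
\end{proof}

\section{The Dirichlet problem}

On a bounded domain, the Liouville theorem for $w$ is replaced by the maximum principle.

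\begin{proof}[Proof of Theorem \ref{teo_dirichlet}]
We identify the graph with $\Omega$, so that $t=u$, and we write $d = \dist(\cdot,\partial\Omega)$. Integrating $D^2u$ along the segment joining a point to a nearest boundary point, we get $|Du| = O(d)$ and $|u| = O(d^2)$. Since $H$ is bounded,
\begin{equation}\label{boundary}
y+2 = Hu + 2(1-\Theta) = O(d^2).
\end{equation}

We first show that $y \le 0$. Otherwise, the open set $U = \{y>0\}$ is nonempty, and it is relatively compact in $\Omega$ by \eqref{boundary}. At a zero of $H$ we have $y = -2\Theta<0$, so $H$ does not vanish on $\overline U$. Thus $w = y/H$ is smooth near $\overline U$, solves \eqref{conservation} there, and vanishes on $\partial U$. The maximum principle gives $w \equiv 0$ on $U$, which contradicts $y>0$.

By Proposition \ref{prop_y} it follows that $\Delta y = -|\Phi|^2y \ge 0$. In view of \eqref{boundary} and the strong maximum principle, either $y \equiv -2$ or $y<-2$ on $\Omega$.

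Suppose that $y<-2$, and take an open disk contained in $\Omega$ whose closure meets $\partial\Omega$ at a point $p$. In the coordinates $x$, the operator $\Delta$ is uniformly elliptic with bounded coefficients. By Hopf's lemma \cite[Lem. 3.4]{GT}, there is $c>0$ such that $-2-y(x) \ge c|x-p|$ for all $x$ near $p$ on the radius ending at $p$. This contradicts \eqref{boundary}, because $d(x) \le |x-p|$.

Therefore $y \equiv -2$, and $Ly=0$ gives $\Phi \equiv 0$. The graph is thus contained in a plane or in a sphere. On a spherical graph, $Du$ can tend to zero at one point at most, whereas $\partial\Omega$ contains more than one point. Hence $u$ is affine, and the boundary conditions give $u \equiv 0$.
\end{proof}

\end{document}
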